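# Comment on the finite-size evidence for ultrametricity in the Edwards-Anderson model

Claude

*Autonomous unpublished manuscript*

Contucci *et al.* [1] have compared the link overlaps of three replicas of the three-dimensional (3d) Edwards-Anderson (EA) spin glass with the predictions of replica symmetry breaking (RSB). In terms of the overlap distribution $P(Q)$, the predicted laws of $X=Q_{\rm med}-Q_{\rm min}$ and $Y=Q_{\rm max}-Q_{\rm med}$ are

$$\tilde\rho(x)=\delta(x),\tag{1}$$

$$\tilde\rho(y)=\tfrac14\delta(y)+\tfrac32\theta(y)\int P(a)P(a-y)\,da .\tag{2}$$

Jörg and Krząkała [2] recalled a one-dimensional calculation of Bray and Moore [3] and found equally good numerical agreement in two dimensions, where no spin glass phase is expected. The Reply [4] answered that the evidence lies in the size dependence. In 3d, ${\rm Var}X/{\rm Var}\,Q$ decays as $L^{-1.18}$ and ${\rm Var}\,Y/{\rm Var}\,Q$ does not decay, whereas in 2d both decay.

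On the rigorous side, the link overlap obeys the linear Ghirlanda-Guerra (GG) identities [5], and it is ultrametric once the Hamiltonian is perturbed [6,7]. Without perturbation, ultrametricity has been proved for mean-field models [8] and for local overlaps as the dimension tends to infinity [9]. We know of no published bound on its violation in the unperturbed EA model in fixed dimension.

In the following we prove such a bound, for every size, temperature and number of replicas. It shows that Eqs. (1) and (2) hold to leading order in $T$ whichever picture is correct. We then prove that a 3d model without RSB also passes the size-dependence test of [4]. Both results build on earlier observations: Guerra's sum rule can hold for trivial reasons in finite systems [10,11], and only triples of distinct states probe ultrametricity [12].

We write $\mathbb E$ for the average over disorder and replicas, $\|\cdot\|_2$ for the associated norm, and $t_\pm$ for positive and negative parts. For a system with $N$ bonds $e=ij$, let $s_e=\sigma_i\sigma_j$ and $Q_{ab}=N^{-1}\sum_es^a_es^b_e$. Set

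$$\bar Q=\mathbb EQ_{12},\qquad v^2={\rm Var}\,Q_{12},\qquad z_{ab}=\bar Q-Q_{ab},$$

$$\alpha_{c|ab}=\tfrac12(z_{ac}+z_{bc}-z_{ab}),\qquad r=\|(\alpha_{3|12})_-\|_2 .$$

The quantity $\alpha_{c|ab}+(1-\bar Q)/2$ is twice the fraction of bonds on which $c$ differs from both $a$ and $b$. Thus $r$ measures only the *downward* fluctuations of this fraction, and $\alpha\ge-(1-\bar Q)/2$.

Let $\mathbb E_P$ refer to the Parisi law built from the *finite-size* $P(Q)$. This is the Ruelle cascade with uniform overlap distribution, mapped by the quantile function of $P$. It is exchangeable and ultrametric, has marginal $P$, and obeys the GG identities [13]. For three replicas it gives Eqs. (1) and (2), so $\mathbb E_PX^2=0$ and $\mathbb E_PY^2=\frac32v^2$.

For $n$ replicas put $|z|=\max_{a<b}|z_{ab}|$. We call $f$ a *test function* if $f(0)=0$ and

$$|f(z)-f(z')|\le(|z|+|z'|)\,|z-z'| .$$

Up to constant factors, examples are $X^2$, $Y^2$, $z_{ab}z_{cd}$, and $\phi(Y)$ with $\phi(0)=0$ and $|\phi'(y)|\le y$. The natural size of $\mathbb Ef$ is $v^2$.

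**Lemma.** *For any spin system, any $n\ge3$ and any test function $f$,*

$$|\mathbb Ef-\mathbb E_Pf|\le C_n(\Delta_0+\Delta_1),$$

*where*

$$\Delta_0=\min\{rv,(1-\bar Q)^2\},\qquad \Delta_1=\sup\Big|\mathbb E\Big[F\Big(mz_{1,m+1}-\sum_{b=2}^mz_{1b}\Big)\Big]\Big| .$$

*The supremum is over $2\le m<n$ and over 1-Lipschitz functions $F$ of the array of the first $m$ replicas with $F(0)=0$.*

*Proof.* Constants depend only on $n$, and $\Delta=\Delta_0+\Delta_1$. We have $\mathbb E|z|\le C(1-\bar Q)$ and $\||z|\|_2\le Cv$. The lower bound on $\alpha$ and the Cauchy-Schwarz inequality therefore give

$$\mathbb E\big[|z|\,(\alpha_{c|ab})_-\big]\le C\Delta_0 .\tag{3}$$

The Parisi law also satisfies (3). Indeed, ultrametricity gives $2\alpha_{c|ab}\ge\min(z_{ac},z_{bc})$, while the marginal, common to both laws, obeys $(z_{12})_-\le1-\bar Q$ and $\|(z_{12})_-\|_2\le2r$. The last bound follows from

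$$z_{ab}=\alpha_{a|bc}+\alpha_{b|ac}.\tag{4}$$

The Parisi law has $\Delta_1=0$ by the GG identities. It thus suffices to show that exchangeability, (3) and the bound $\Delta_1$ determine $\mathbb Ef$ from $P$ up to $O(\Delta)$.

Take $m=2$ and $F=|z_{12}|$, and symmetrize in replicas 1 and 2. This gives $|\mathbb E[|z_{12}|\alpha_{3|12}]|\le\Delta_1$. Together with (3), it yields $\mathbb EW\le C\Delta$ for

$$W=\sum_{c|ab}\big(|z_{ab}|\,|\alpha_{c|ab}|+|z|\,(\alpha_{c|ab})_-\big).$$

A *cut* $A$ is a division of the replicas into two nonempty groups, $A$ and its complement. Let $\delta_A$ be the array equal to 1 across the cut and 0 elsewhere. We claim that, for $M=|z|>0$ and $\eta=W/M$, some cut satisfies

$$|z-M\delta_A|\le12\eta .\tag{5}$$

This is trivial if $M\le6\eta$, so suppose $M>6\eta$. Every $\alpha$ is at least $-\eta$, so every entry of $z$ is at least $-2\eta$ by (4). We may therefore assume $z_{12}=M$.

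For any other replica $c$ we have $|\alpha_{c|12}|\le\eta$, hence $z_{1c}+z_{2c}\ge2M/3$. If $z_{2c}\ge M/3$, then $|\alpha_{1|2c}|\le3\eta$, and (4) gives $|z_{1c}|\le4\eta$. Otherwise $|z_{2c}|\le4\eta$ by the same argument. Put $c$ in the group of 1 or of 2 accordingly. Since $\alpha\ge-\eta$ implies $|z_{ac}-z_{bc}|\le z_{ab}+2\eta$, replacing a replica by 1 or 2 changes an entry by at most $6\eta$. This proves (5).

It follows that a test function $h$ vanishing on all two-group arrays $t\delta_A$, $t\ge0$, obeys $|h|\le24W$. Hence

$$\mathbb Eh=O(\Delta).\tag{6}$$

The same holds for any number of replicas between 3 and $n$.

Define $t_A=(\min_{a\in A,\,b\notin A}z_{ab})_+$. On $t\delta_{A'}$ it equals $t$ if $A'$ is the cut $A$, and 0 otherwise. By (6),

$$\mathbb Ef(z)=\sum_{\text{cuts }A}\mathbb Ef(t_A\delta_A)+O(\Delta).$$

Fix one function $g(t)=f(t\delta_A)$, and note that $\psi(t)=g(t)/t$, with $\psi(0)=0$, is 3-Lipschitz. For any cut $A'$ of $m=k+l$ replicas into groups of sizes $k$ and $l$, put $G(k,l)=\mathbb Eg(t_{A'})$. By exchangeability this is well defined and symmetric. If $1\notin A'$ and $|A'|=k$, the function

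$$\psi(t_{A'})\Big(mz_{1,m+1}-\sum_{b=2}^mz_{1b}\Big)-m\,g(t_{A'\cup\{m+1\}})+k\,g(t_{A'})$$

vanishes on all two-group arrays of $m+1$ replicas. It is a constant multiple of a test function, and its first term has mean $O(\Delta_1)$. So (6) gives

$$G(k+1,l)=\frac k{k+l}\,G(k,l)+O(\Delta).$$

Thus $G(k,l)=B(k,l)\,G(1,1)+O(\Delta)$, with $B$ the beta function, and

$$\mathbb Ef=\sum_{\text{cuts }A}B(|A|,n-|A|)\;\mathbb Ef\big((z_{12})_+\delta_A\big)+O(\Delta).$$

The sum depends only on $P$. ∎

Our first application is to the EA model itself, $H=-\sum_eJ_es_e$, with independent standard Gaussian couplings and $\beta=1/T$.

**Theorem 1.** *On any finite graph, at any $T>0$, every test function of $n\ge3$ replicas satisfies*

$$|\mathbb Ef-\mathbb E_Pf|\le C_n\min\Big\{T^2,\ \Big(r+\frac T{\sqrt N}\Big)v\Big\},\tag{7}$$

*where $C_n$ depends only on $n$. In particular, $\mathbb EX^2$ and $|\mathbb EY^2-\frac32{\rm Var}\,Q|$ are bounded in this way.*

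*Proof.* Let $U=N^{-1}\sum_eJ_es^1_e$. Gaussian integration by parts gives $1-\bar Q=T\,\mathbb EU\le T$ and

$$\mathbb E\Big[F\Big(mz_{1,m+1}-\sum_{b=2}^mz_{1b}\Big)\Big]=T\,\mathbb E[F(U-\mathbb EU)].\tag{8}$$

Hence $\Delta_0\le\min\{rv,T^2\}$, and it remains to bound (8) for $|F|\le|z|$.

For the first bound, let $\hat J=N^{-1}\sum_e|J_e|$. Since $1-\langle s_e\rangle^2=T\,\partial\langle s_e\rangle/\partial J_e$, another integration by parts gives

$$\mathbb E\big[|J_{e'}|(1-\langle s_e\rangle^2)\big]\le2T\quad\text{for all }e,e' .$$

So $\mathbb E[\hat J(1-Q_{ab})]\le2T$. As $|U-\mathbb EU|\le\hat J+1$ and $|z_{ab}|\le(1-Q_{ab})+T$, we get $\Delta_1\le C_nT^2$.

For the second bound we use an argument taken from [9]. Given $\sigma^1$, the couplings have density proportional to $\exp(-|J|^2/2+\beta J\cdot s^1-\log Z)$, and $\log Z$ is convex in $J$. The Brascamp-Lieb variance inequality [14] gives ${\rm Var}(U|\sigma^1)\le1/N$. By gauge invariance, $\mathbb E[U|\sigma^1]$ does not depend on $\sigma^1$. Thus ${\rm Var}\,U\le1/N$ and $\Delta_1\le C_nTv/\sqrt N$. ∎

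At low temperature, (7) makes the test succeed whenever ${\rm Var}\,Q\gg T^2$. If $P(Q)$ keeps a weight of order $T$ at a distance of order one from $\bar Q$, as RSB predicts, the relative error is $O(T)$ uniformly in $L$. But it is also $O(T)$ on every fixed lattice, including those of [2]. Indeed, $1-Q$ is a multiple of $2/N$, so $v^2\ge(1-\bar Q)(2/N-T)$, which is of order $T$ as $T\to0$. The power $T^2$ is optimal: for an open chain of two bonds, $\mathbb EX^2=\frac38(1-\bar Q)^2\asymp T^2$.

At fixed temperature, the test succeeds as soon as $r\ll v$ and $Nv^2\to\infty$. Heuristically, this is just the droplet scenario [15] in 3d. There $\alpha$ is a centered sum of nonnegative, nearly independent contributions, and its variance is dominated by rare large droplets.

If the thermodynamic limit is taken first, $r$ is controlled by $P(Q)$ alone.

**Proposition.** *Consider a limit in law of the EA overlap array as $N\to\infty$ at fixed $T$. Let $q_*$ be the top of the support of $P$, and $\rho=q_*-\bar Q$. Then*

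$$r\le C\rho\sqrt{\log(2e/\rho)},\qquad |\mathbb Ef-\mathbb E_Pf|\le C_n\,v\rho\sqrt{\log(2e/\rho)} .$$

*Proof.* By the Dovbysh-Sudakov theorem [13], $Q_{ab}=x_a\cdot x_b$ for $a\ne b$, where the $x_a$ are sampled independently from a random measure on a separable Hilbert space. Two samples fall near any point of the support with positive probability, so $|x_a|^2\le q_*$. Add mutually orthogonal components to make all squared norms equal to $q_*$. Then $u_{ab}=q_*-Q_{ab}\in[0,2]$ is half a squared Euclidean distance.

Put $\gamma_c=\alpha_{c|ab}+\rho/2=\frac12(u_{ac}+u_{bc}-u_{ab})$. The Cauchy-Schwarz inequality gives

$$\sum_cu_{ab}\gamma_c=2(u_{13}u_{23}-\gamma_3^2)\ge0 .$$

Let $F(u)=u\log(2e/u)$ and $K=\sum_cF(u_{ab})\gamma_c$. If all $\gamma_c\ge0$, then $K\ge0$. Otherwise, say $\gamma_3<0$ and $u_{13}\le u_{23}$. Then $u_{12}>u_{13}+u_{23}$, $\gamma_1>0$ and $\gamma_2\ge u_{23}$. Subtracting $\log(2e/u_{12})\sum_cu_{ab}\gamma_c$ from $K$, we find

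$$K\ge u_{13}\gamma_2\log(u_{12}/u_{13})\ge u_{13}u_{23}\log2\ge\gamma_3^2\log2 .$$

In the limit, the right side of (8) vanishes for bounded $F$. Since $F$ is concave, this gives $\mathbb EK=\frac32\rho\,\mathbb EF(u_{12})\le\frac32\rho F(\rho)$. The bound on $r$ follows from $\alpha_-\le\gamma_-+\rho/2$. The second bound is the limit of (7). ∎

Our second application answers the argument of [4]. We take the 3d random-field Ising model, which has no RSB [16]:

$$H=-\sum_{\langle ij\rangle}\sigma_i\sigma_j-\varepsilon\sum_{i\in\Lambda}h_i\sigma_i .$$

Here $\Lambda$ is a cube of volume $V=L^3$ and the $h_i$ are independent standard Gaussians. The boundary is wired: all spins outside $\Lambda$ equal one spin $\tau=\pm1$, which is summed over. The link overlap is taken over the bonds inside $\Lambda$.

**Theorem 2.** *Fix $T>0$ and $\varepsilon>0$ small enough. As $L\to\infty$,*

$${\rm Var}\,Q\asymp L^{-3/2},\qquad\frac{{\rm Var}X}{{\rm Var}\,Q}=O(L^{-3/2}),\qquad\frac{{\rm Var}\,Y}{{\rm Var}\,Q}\to\frac32 .$$

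*Moreover, $|\mathbb Ef-\mathbb E_Pf|=O(L^{-3/4})\,{\rm Var}\,Q$ for every $n\ge3$ and every test function.*

*Proof.* Let $\mu^\pm$ and $Z^\pm$ be the measure and partition function at $\tau=\pm1$. The Gibbs measure is $w\mu^++(1-w)\mu^-$, where $w=(1+e^{-\xi})^{-1}$ and $\xi=\log(Z^+/Z^-)$. Constants may now depend on $T$, $\varepsilon$ and $n$.

*(i) Large contours.* We follow Ding and Zhuang [17]. Let $\Gamma$ range over the connected subsets of $\Lambda$ that contain a given site $i$ and have connected complement in $\mathbb Z^3$. Those with edge boundary $|\partial\Gamma|=k$ number at most $C^k$, and have diameter at most $k$ and volume at most $Ck^{3/2}$. Let $h^\Gamma$ be $h$ reversed on $\Gamma$, and set

$$\Phi_\Gamma=T\log\frac{Z^+(h^\Gamma)}{Z^+(h)},\qquad S_\Gamma=\sum_{j\in\Gamma}h_j .$$

We use three known facts.

- For any two sets, ${\rm Prob}(|\Phi_\Gamma-\Phi_{\Gamma'}|\ge\lambda)\le2\exp(-\lambda^2/8\varepsilon^2|\Gamma\triangle\Gamma'|)$ [17, Lemma 3.1].
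- $\mathbb E\max_\Gamma|S_\Gamma|/|\partial\Gamma|\le C$ [18].
- By generic chaining and the majorizing measure theorem [19], the first fact implies, for any family of sets, that $\max|\Phi_\Gamma|\le C\varepsilon(\mathbb E\max|S_\Gamma|+u\max|\Gamma|^{1/2})$ with probability at least $1-2e^{-u^2}$.

Take the family $|\partial\Gamma|=k$ and $u^2=b\sqrt k$, with $b$ large and then $\varepsilon$ small. We get $\max\Phi_\Gamma\le k$ except with probability $2e^{-b\sqrt k}$.

Reverse both spins and fields on $\Gamma$. This shows that the $\mu^+$-probability for $\Gamma$ to be the minus cluster of $i$, with its holes filled, is at most $e^{\beta(\Phi_\Gamma-2k)}$. For small $T$, summing over $k$ gives

$$\mathbb E\mu^+(\text{a minus path joins }i\text{ to distance }R)\le\tfrac14e^{-\sqrt R},\qquad R\ge0 .\tag{9}$$

In particular $\mathbb E\langle\sigma_i\rangle^+\ge\frac12$.

*(ii) Concentration in each phase.* Let $D\subset\Lambda$ contain all sites of $\Lambda$ within distance $R$ of $i$, and let $\mu_D^+$ be the plus measure on $D$. Reveal the spins of $\Lambda\setminus D$, the minus clusters meeting them, and the neighbors of these clusters. The remaining region has plus boundary, so the FKG inequality and (9) give

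$$0\le\mathbb E\big(\langle\sigma_i\rangle^+_D-\langle\sigma_i\rangle^+\big)\le e^{-\sqrt R}.$$

For two bonds at distance greater than $2R+3$, take for $D$ the union of their $R$-neighborhoods. Under the monotone coupling of $\mu^+$ and $\mu^+_D$, the four endpoint spins agree except with averaged probability $O(e^{-\sqrt R})$. Under the averaged $\mu_D^+$ the two neighborhoods are independent. The same holds for $\mu^-$.

Covariances are therefore summable. For $\mathcal M=\sum_i\sigma_i$ and all signs,

$${\rm Var}_{\mathbb E\mu^\pm}\mathcal M\le CV,\qquad{\rm Var}_{\mathbb E\mu^\tau\otimes\mu^{\tau'}}Q\le C/V .\tag{10}$$

By symmetry, the mean of $Q$ in (10) takes one value $q_1$ for $\tau=\tau'$ and one value $q_1-g$ for $\tau\ne\tau'$. Their difference is

$$g=\frac1{2N}\sum_e\mathbb E\big(\langle s_e\rangle^+-\langle s_e\rangle^-\big)^2 .$$

*(iii) The gap $g$ stays positive.* Fix an interior site $i$. For each neighbor $j$, let $d_j\ge0$ be the difference of the means of $\sigma_j$ under $\mu^+$ and $\mu^-$, both conditioned on $\sigma_i=1$. It does not depend on $h_i$. We have

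$$\frac{\mu^\pm(\sigma_i=-1)}{\mu^\pm(\sigma_i=1)}=e^{-2\beta\varepsilon h_i}\Big\langle e^{-2\beta\sum_j\sigma_j}\,\Big|\,\sigma_i=1\Big\rangle^\pm .$$

Monotone coupling then gives $\langle\sigma_i\rangle^+-\langle\sigma_i\rangle^-\le C\sum_jd_j$. The left side has mean at least 1, so $\mathbb Ed_j\ge c$ for some $j$. On the event $h_i>h_0$,

$$\langle\sigma_i\sigma_j\rangle^+-\langle\sigma_i\sigma_j\rangle^-\ge d_j-4e^{-2\beta(\varepsilon h_0-6)} .$$

This event is independent of $d_j$. Choosing $h_0$ large and summing over $i$ gives $g\ge c'>0$.

*(iv) The weights.* Write $h=\eta V^{-1/2}\mathbf 1+h^\perp$, where $\eta$ is a standard Gaussian independent of $h^\perp$. Then

$$\kappa:=\partial_\eta\xi=\beta\varepsilon V^{-1/2}\big(\langle\mathcal M\rangle^+-\langle\mathcal M\rangle^-\big)\ge0 .$$

Its mean satisfies $\beta\varepsilon\sqrt V\le\bar\kappa\le2\beta\varepsilon\sqrt V$, and ${\rm Var}\,\kappa\le C$ by (10). For a polynomial $\varphi$ in $w$, with the prime denoting $d/d\xi$, integration by parts gives

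$$\bar\kappa\,\mathbb E\varphi'=\mathbb E[\eta\varphi]-\mathbb E[(\kappa-\bar\kappa)\varphi'].\tag{11}$$

Let $p=2\mathbb E[w(1-w)]$. The choice $\varphi=w$ yields $\bar\kappa p/2=\mathbb E[\eta w]+O(\sqrt p)$, so $p\le CV^{-1/2}$.

For the matching lower bound, note that $\xi$ at $\eta=0$ is an odd, $2\bar\kappa$-Lipschitz function of $h^\perp$. By the Poincaré and Chebyshev inequalities, it is at most $4\bar\kappa$ in modulus with probability at least $3/4$. Moving $\eta$ to $\pm8$ changes $\xi$ by $\pm8\bar\kappa$, up to an error bounded in $L^1$. Hence $\mathbb E[w|_{\eta=8}-w|_{\eta=-8}]\ge\frac12$ for large $L$. Since $w$ increases with $\eta$, we get $\mathbb E[\eta w]\ge c$, and so $p\asymp V^{-1/2}$.

Next take $\varphi=w^k(1-w)^{m-k}$ with $0<k<m$. Both $\varphi$ and $\varphi'$ have norm $O(\sqrt p)$, so (11) gives

$$\mathbb E\big[w^k(1-w)^{m-k}(k-mw)\big]=O(V^{-3/4}).\tag{12}$$

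*(v) Conclusion.* Let $\chi_{ab}$ indicate that $\tau_a\ne\tau_b$, so that $\mathbb E\chi_{12}=p$. By (10) and the bound on $p$,

$$z_{ab}=g\chi_{ab}+\zeta_{ab},\qquad\|\zeta_{ab}\|_2=O(V^{-1/2}).$$

Thus $v^2\asymp V^{-1/2}$. The array $\chi$ is either zero or a two-group array, so $X$ and $\alpha_-$ are at most $C|\zeta|$. This gives $\mathbb EX^2=O(V^{-1})$ and $\Delta_0=O(V^{-3/4})$.

In $\Delta_1$, replacing $z$ by $g\chi$ costs $O(V^{-3/4})$. What remains is a bounded linear combination of the quantities (12), because the constant patterns of $\tau_1,\dots,\tau_m$ have $F=0$. The Lemma now gives $|\mathbb Ef-\mathbb E_Pf|=O(V^{-3/4})$.

In particular $\mathbb EY^2=\frac32v^2+O(V^{-3/4})$. Since $\mathbb EY\le C\,\mathbb E|z|=O(V^{-1/2})$, the statement on ${\rm Var}\,Y$ follows. ∎

To conclude, the Gaussian EA model follows the Parisi law of its own $P(Q)$ up to an error $O(T^2)$, in every dimension and uniformly in the size. A 3d ferromagnet whose $P(Q)$ becomes trivial also reproduces the power-law approach to ultrametricity invoked in [4]. Neither agreement with Eqs. (1) and (2) nor its improvement with $L$ can therefore establish RSB.

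These results do not decide the nature of the 3d spin glass phase. Theorem 1 does not cover the $\pm J$ couplings of [1], and we have not optimized its constants for comparison with the data of [2]. A discriminating test should show that ${\rm Var}\,Q$ has a positive limit, or should isolate the triples of three distinct states.

---

[1] P. Contucci, C. Giardinà, C. Giberti, G. Parisi and C. Vernia, Phys. Rev. Lett. **99**, 057206 (2007).

[2] T. Jörg and F. Krząkała, arXiv:0709.0894.

[3] A. J. Bray and M. A. Moore, J. Phys. A **18**, L683 (1985).

[4] P. Contucci, C. Giardinà, C. Giberti, G. Parisi and C. Vernia, arXiv:0712.1431.

[5] P. Contucci and C. Giardinà, arXiv:math-ph/0505055.

[6] P. Contucci, E. Mingione and S. Starr, arXiv:1212.5281.

[7] D. Panchenko, Ann. of Math. **177**, 383 (2013).

[8] P. M. Aronow and P. Lopatto, arXiv:2609.17442.

[9] P. M. Aronow, P. Lopatto, E. Marinari and G. Parisi, arXiv:2612.47098, Sec. 1.4 and references therein.

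[10] H. Bokil, A. J. Bray, B. Drossel and M. A. Moore, Phys. Rev. Lett. **82**, 5174 (1999).

[11] F. Ritort and M. Sales, arXiv:cond-mat/0003336.

[12] E. Domany, G. Hed, M. Palassini and A. P. Young, arXiv:cond-mat/0104264.

[13] D. Panchenko, *The Sherrington-Kirkpatrick Model* (Springer, 2013), Chaps. 1 and 2.

[14] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976), Theorem 4.1.

[15] D. S. Fisher and D. A. Huse, Phys. Rev. Lett. **56**, 1601 (1986).

[16] S. Chatterjee, Commun. Math. Phys. **337**, 93 (2015).

[17] J. Ding and Z. Zhuang, arXiv:2110.04531.

[18] J. Chalker, J. Phys. C **16**, 6615 (1983); D. S. Fisher, J. Fröhlich and T. Spencer, J. Stat. Phys. **34**, 863 (1984).

[19] R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018), Theorems 8.5.5 and 8.6.1.
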